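# Dirac Exchange Makes Stretched Hydrogen Ferromagnetic: Spin Ordered Ground States of Crystals and Molecules in Density Functional Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground state of widely separated hydrogen atoms in the Kohn–Sham local spin density model with Dirac exchange, for an interval of exchange strengths that contains the physical one. For any hydrogen crystal with a large enough lattice constant, and on every supercell, the energy has exactly two minimizers, which differ by a global spin flip. They are fully polarized, insulating, and periodic with respect to the lattice of the nuclei. The threshold for the lattice constant does not depend on the supercell, so the model has ferromagnetic long range order. The same conclusion holds for stretched molecules with any number of atoms. In particular, the model gives the exchange coupling of stretched H₂ the wrong sign. We also prove that the ground state of the hydrogen atom in this model is unique, nondegenerate and orbitally stable.

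## 1. Introduction

In this paper we ask which spin order density functional theory (DFT) predicts when atoms are far apart. Holst, Hu, Lu, Marzuola, Song and Weare [13] studied this question for H₂, with one electron of each spin, in the local spin density model with Dirac exchange (XLDA). They proved that the two orbitals coincide for weak exchange and concentrate on different nuclei for strong exchange. At the physical strength they observed numerically that stretching the bond produces an antiferromagnetic state, and they compared this with the spin ordering found in DFT calculations on solids. We treat the solids themselves, at the physical strength, and let the energy choose the number of electrons of each spin. The resulting order is ferromagnetic.

Let $\Omega$ be $\mathbb R^3$ or a flat three-dimensional torus. Let $v_c$ be the Coulomb kernel: $|x|^{-1}$ on $\mathbb R^3$, and the mean-zero solution of $-\Delta v_c=4\pi(\delta_0-|\Omega|^{-1})$ on a torus. Write $D(f)=\frac12\int f\,(v_c*f)$. The protons form a set $\Gamma\subset\Omega$ of $N$ points, and $\delta_\Gamma=\sum_{R\in\Gamma}\delta_R$.

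A *state* is a pair $\gamma=(\gamma_+,\gamma_-)$ of operators on $L^2(\Omega)$ with $0\le\gamma_\sigma\le1$ and $\operatorname{Tr}(1-\Delta)\gamma_\sigma<\infty$. Its spin densities are $\rho_\sigma(x)=\gamma_\sigma(x,x)$, and $\rho=\rho_++\rho_-$. The XLDA energy is
$$\mathcal E(\gamma)=\sum_{\sigma=\pm}\operatorname{Tr}\big(-\tfrac12\Delta\gamma_\sigma\big)-\int(v_c*\delta_\Gamma)\rho+D(\rho)-\alpha\sum_{\sigma=\pm}\int\rho_\sigma^{4/3}.\tag{1}$$
The physical exchange strength is $\alpha=\frac34(6/\pi)^{1/3}=0.9305\ldots$. A *ground state* minimizes $\mathcal E$ subject to $\operatorname{Tr}\gamma_++\operatorname{Tr}\gamma_-=N$. Its Kohn–Sham operators are
$$H_\sigma=-\tfrac12\Delta+v_c*(\rho-\delta_\Gamma)-\tfrac43\alpha\rho_\sigma^{1/3}.\tag{2}$$
The functional of [13] is (1) with $N=2$ and $\gamma_\pm=|\psi_\pm\rangle\langle\psi_\pm|$.

**Theorem 1 (crystals).** *Let $0.8\le\alpha\le1.1$. Let $\Lambda\subset\mathbb R^3$ be a lattice and $\Gamma_0$ a nonempty, locally finite, $\Lambda$-periodic set. There is $d_0=d_0(\alpha,\Lambda,\Gamma_0)$ such that the following holds for all $d\ge d_0$ and every sublattice $\Lambda'\subset\Lambda$ of finite index, with $\Omega=\mathbb R^3/d\Lambda'$ and $\Gamma=d\Gamma_0/d\Lambda'$.*

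1. *There are exactly two ground states, $(P,0)$ and $(0,P)$, where $P$ is an orthogonal projector of rank $N$.*
2. *For $(P,0)$ we have $P=\mathbb 1(H_+<-\mu)$, and neither $H_+$ nor $H_-$ has spectrum in $(-\mu-\eta,-\mu+\eta)$. Here $\mu,\eta>0$ depend only on $\alpha$.*
3. *$P$ commutes with the translations by $d\Lambda$.*

**Theorem 2 (molecules).** *Let $0.8\le\alpha\le1.1$ and $N\ge1$. There is $d_0=d_0(\alpha,N)$ such that conclusions 1 and 2 hold for any $N$ protons in $\mathbb R^3$ with mutual distances at least $d_0$.*

The exact ground state of H₂ is a singlet at every bond length; see [11] for the asymptotic splitting. Theorem 2 says that in XLDA a triplet lies strictly below every state with one electron of each spin once the bond is long. This includes the antiferromagnetic state of [13].

In both theorems the density near each proton tends, as the separation grows, to that of the one-electron atom. The energy of this atom is
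$$J(\psi)=\tfrac12\|\nabla\psi\|^2-U(\psi)+D(|\psi|^2)-X(\psi),\qquad U(\psi)=\int\frac{|\psi|^2}{|x|},\quad X(\psi)=\alpha\int|\psi|^{8/3}.$$
The last section of [13] asks whether the minimizer of this functional with $\alpha=1$ is orbitally stable. We answer that question for nuclear charge one.

**Theorem 3 (the atom).** *Let $0<\alpha\le1.1$. Up to a phase, $J$ has a unique minimizer $u$ on $\{\|\psi\|=1\}$. It is positive, radial and decreasing. Put $W=-|x|^{-1}+|x|^{-1}*u^2$, and let $-\nu$ be the Kohn–Sham eigenvalue of $u$. Then*
$$L=-\tfrac12\Delta+W+\nu-\tfrac{20}9\alpha u^{2/3}$$
*is positive definite on $u^\perp$. In particular, $u$ is nondegenerate and orbitally stable.*

Existence of minimizers for LDA models of molecules is proved in [2, 7]. Behr and Graswald [5] identified the dissociation energy in the unpolarized model as a minimum over charge distributions, and checked numerically that H₂ splits evenly. Earlier uniqueness results for models with Dirac exchange take $\alpha$ small [13, 15]. For large $\alpha$, translation symmetry of crystals breaks [9, 19]. Magnetic order has been established for Hubbard models [3, 21], and spin symmetry breaking for the translation invariant Hartree–Fock gas [8]. To our knowledge, Theorem 1 is the first proof of magnetic long range order for a Kohn–Sham model of a Coulomb crystal.

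The mechanism is as follows. If atomic orbitals decay like $e^{-\kappa|x|}$, then aligning two spins at distance $d$ gains roughly $e^{-4\kappa d/3}$ in local exchange, while the Pauli principle costs roughly $e^{-2\kappa d}$. Attraction of this kind is familiar from calculations on rare gas dimers [10]. Gontier, Lewin and Nazar [9] used the same competition of exponents to prove binding for the fermionic nonlinear Schrödinger equation. Their work is the closest predecessor of our Section 3.3.

To turn this heuristic into a proof we must exclude charge transfer, fractional occupation and double occupation at the physical $\alpha$. We must also compare exponentially small energies uniformly in the volume, in the presence of the Coulomb interaction. Section 2 analyzes the atom. Section 3 proves ferromagnetism for a screened interaction and an arbitrary arrangement of the protons. Section 4 restores the Coulomb interaction by a fixed point argument, and Section 5 discusses what remains open.

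Throughout, $\|\cdot\|$ is the $L^2$ norm or the operator norm, and $\|\cdot\|_{\rm HS}$ is the Hilbert–Schmidt norm.

## 2. The hydrogen atom

In this section $0<\alpha\le1.1$.

### 2.1. A priori energy estimates

**Lemma 2.1.** *If $\|f\|=1$, then $U(f)\le\|\nabla f\|$ and $X(f)\le0.3067\,\alpha\|\nabla f\|$.*

*Proof.* The first bound is the Coulomb uncertainty principle. For the second we follow Nasibov [18]. With $\hat f(\xi)=\int e^{-2\pi ix\cdot\xi}f$, the sharp Hausdorff–Young inequality [4] reads
$$\|f\|_{8/3}^2\le\big[(8/5)^{5/8}(8/3)^{-3/8}\big]^3\|\hat f\|_{8/5}^2 .$$
Since $\int(\lambda^2+4\pi^2|\xi|^2)^{-4}d\xi=(64\pi\lambda^5)^{-1}$, Hölder's inequality gives
$$\|\hat f\|_{8/5}^2\le(\lambda^2+\|\nabla f\|^2)(64\pi\lambda^5)^{-1/4}.$$
Taking $\lambda^2=\frac53\|\nabla f\|^2$ yields $\int|f|^{8/3}\le\frac3{32}(8/5)^{10/3}\pi^{-1/3}\|\nabla f\|$. The constant is $0.30665\ldots$ ∎

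The function $f=\pi^{-1/2}e^{-|x|}$ has
$$\|\nabla f\|=U(f)=1,\qquad D(f^2)=\tfrac5{16},\qquad X(f)=\tfrac{27}{64}\pi^{-1/3}\alpha>0.288\,\alpha.\tag{3}$$
Set $\mu_1=(0.6875+0.288\alpha)(0.03125+0.2275\alpha)$, so that $0<\mu_1<\frac12$.

**Lemma 2.2.** *Let $\mathcal V$ be the set of all, or of all radial, functions $f\in H^1$ with $\|f\|=1$. If $0\le\mu<\mu_1$, then $n\mapsto\mu n+\inf_{f\in\mathcal V}J(\sqrt nf)$ attains its minimum over $[0,1]$ at $n=1$ only.*

*Proof.* Let $\mathcal S$ be the closure of the set of triples $(U(f),D(|f|^2),X(f))/\|\nabla f\|$ with $f\in\mathcal V$. It is compact. After optimizing over dilations, the problem is to minimize
$$\mu n-\tfrac n2\tau_+^2,\qquad \tau=A_1-nA_2+n^{1/3}A_3,$$
over $(n,A)\in[0,1]\times\mathcal S$.

At a minimum we have $n>0$, by (3) and $\mu<\frac12$. By (3) again, $\tau\ge1-\frac5{16}n+0.288\alpha n^{1/3}$ there. If $n<1$, the derivative in $n$ vanishes, and Lemma 2.1 gives
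$$\mu=\tau\big(\tfrac32\tau-A_1-\tfrac23n^{1/3}A_3\big)\ge\big(1-\tfrac5{16}n+0.288\alpha n^{1/3}\big)\big(\tfrac12-\tfrac{15}{32}n+0.2275\alpha n^{1/3}\big).\tag{4}$$
Both factors are positive and concave on $[0,1]$. Their product is therefore at least its smaller endpoint value, which is $\mu_1$. This is a contradiction. ∎

By the compact embeddings of radial $H^1$ functions, $J$ has a minimizer $u\ge0$ among *radial* functions with $\|\psi\|\le1$. Lemma 2.2 gives $\|u\|=1$. Fix such a $u$, define $W$ as in Theorem 3, and put
$$e_0=J(u),\qquad y_u=\tfrac43\alpha u^{2/3}.$$
Then $u>0$ and $(-\frac12\Delta+W-y_u)u=-\nu u$ for some $\nu$.

Let $\tau=\|\nabla u\|$. Stationarity under dilations gives $\tau^2=U-D+X$, where all terms are evaluated at $u$. Hence $e_0=-\frac12\tau^2$, and $\tau\ge0.6875+0.288\alpha$ by (3). Lemma 2.1 now gives
$$\nu=\tfrac32\tau^2-U-\tfrac23X\ge\mu_1,\qquad 3D-U=2U+3X-3\tau^2\le\tau(0.0561\alpha-0.0625)<0.\tag{5}$$

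### 2.2. The equation with frozen Hartree potential

For $a\ge\alpha$ define
$$E_a(w)=\tfrac12\|\nabla w\|^2+\int W|w|^2-X_a,\qquad X_a=a\int|w|^{8/3}.$$
Expanding the Hartree term around $u^2$ gives
$$J(\psi)=E_\alpha(\psi)-D(u^2)+D(|\psi|^2-u^2).\tag{6}$$
We will show that $u$ is the only minimizer of the local functional $E_\alpha$.

Put $g=2W+rW'$ and $p_u=4\pi r^2u^2$. By Newton's theorem,
$$W'(r)=\frac1{r^2}\int_r^\infty p_u,\qquad g(r)=\int_r^\infty\Big(\frac2t-\frac1r\Big)p_u(t)\,dt.\tag{7}$$
In particular $-1/r<W<0$, $0<rW'\le1/r$ and $|g|\le1/r$.

A *solution at $a$* is a positive radial $w\in H^1$ with $\|w\|=1$ and
$$\big(-\tfrac12\Delta+W-y\big)w=-\nu_ww,\qquad y=\tfrac43aw^{2/3},\quad\nu_w>0.\tag{8}$$
Such a function lies in $H^2$ and decays exponentially together with its derivative. We attach to it
$$p=4\pi r^2w^2,\qquad M(s)=\int_0^sp,\qquad\bar M=1-M,$$
$$\langle F\rangle=\int_0^\infty Fp,\qquad\mathcal C[F](s)=\int_s^\infty\big(F-\langle F\rangle\big)p.$$
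The virial identity and (8) give
$$\|\nabla w\|^2=X_a+\langle rW'\rangle,\qquad2E_a(w)=\langle g\rangle-X_a,\qquad\nu_w=\tfrac13X_a-E_a(w).\tag{9}$$

We call $w$ *admissible* if $\langle g\rangle\le0$. For $w=u$, (7) gives $\langle g\rangle=3D-U$. So $u$ is admissible by (5).

**Lemma 2.3.** *For every solution, $w'<0$, $p$ is log-concave, $|w'|\le(\sqrt{2\nu_w}+1/r)w$, and $X_a\ge ca^2$ with a universal $c>0$.*

*Proof.* The function $\frac12w'^2-(W+\nu_w)w^2+\frac34yw^2$ has derivative $-\frac2rw'^2-W'w^2$ and tends to zero at infinity. So it is positive. At a zero of $w'$ we then have $W+\nu_w<\frac34y$, and therefore $w''<0$. Near the origin $w'<0$, because $W\to-\infty$. Hence $w'<0$ everywhere.

Let $k=-p'/(2p)=-w'/w-1/r$. Equation (8) becomes $k'=k^2-2(W-y+\nu_w)$. Since $k$ does not blow up at finite $r$, we have $k\le\sqrt{2\nu_w}$. Differentiating gives $(pk')'=-2(W'-y')p$. Also $(yp)'=4y'p+2yp/r$. Therefore
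$$\tfrac12p(s)k'(s)=\int_s^\infty(W'-y')p\ge\tfrac14y(s)p(s).$$
Thus $k'\ge y/2>0$, and $p$ is log-concave.

Since $w$ decreases, $rp\le3M\le3$. This implies $y\ge c_1ap$ with a universal $c_1>0$. Two integrations by parts give
$$\int_0^\infty p^2=\int_0^\infty k'M\bar M\ge\tfrac12c_1a\int_0^\infty pM\bar M=\tfrac1{12}c_1a .$$
Hence $X_a=\frac34\langle y\rangle\ge c_1^2a^2/16$. ∎

**Lemma 2.4.** *If $w$ is admissible, then $\mathcal C[g]>0$ on $(0,\infty)$.*

*Proof.* Since $p_u$ is log-concave, its hazard rate $\lambda=p_u/\int_r^\infty p_u$ is nondecreasing. Let $r_*$ be the point where $r\lambda(r)=1$. By (7), $g'$ has the sign of $1-r\lambda$. So $g$ increases from $-\infty$ on $(0,r_*)$.

For $r\ge r_*$, the mean of $t$ under $p_u$, conditioned on $t>r$, is at most $r+1/\lambda(r)\le2r$. Jensen's inequality in (7) then gives $g(r)>0$. As $\langle g\rangle\le0$, the function $g-\langle g\rangle$ changes sign exactly once, from negative to positive. ∎

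### 2.3. Analysis of the linearized operator

The next lemma compares a radial perturbation with the generator of dilations. For a related use of monotone potentials in one dimension, see [17].

**Lemma 2.5.** *Let $w$ be admissible and $L_w=-\frac12\Delta+W+\nu_w-\frac53y$. Then $L_w$ is positive definite on radial functions orthogonal to $w$. If such a function $w\zeta$ solves $L_w(w\zeta)=(y+\mathrm{const})w$, then $\zeta'<0$.*

*Proof.* For radial $h=w\zeta$ we have $\langle h,(-\frac12\Delta+W-y+\nu_w)h\rangle=\frac12\int\zeta'^2p$. The eigenvalue $-\nu_w$ is simple and isolated. So $h\mapsto\zeta'$ is an isomorphism from $H^1_{\rm rad}\cap w^\perp$ onto $L^2(p\,dr)$. On this space,
$$\langle h,L_wh\rangle=\tfrac12\big\langle\zeta',(1-\mathcal A)\zeta'\big\rangle_{L^2(p)},\qquad\mathcal A\zeta'=\frac4{3p}\,\mathcal C[y\zeta].$$
The operator $\mathcal A$ is self-adjoint and nonnegative. It is compact because $y$ decays.

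Put $S=\mathcal C[-y]$, which is positive since $y$ is strictly decreasing. Write $\zeta(r)=\int(\mathbb 1_{r>t}-\bar M(t))\zeta'(t)\,dt$. Then $\mathcal C[y\zeta](s)=\int\mathcal K(s,t)\zeta'(t)\,dt$, where $\mathcal K$ is symmetric and
$$\mathcal K(s,t)=M(s)\int_t^\infty yp+S(s)\bar M(t)>0\qquad(s\le t).$$
So $\mathcal A$ has a positive kernel. Moreover, if $h\perp w$ and $L_wh=Fw$, one integration gives
$$(1-\mathcal A)\zeta'=\frac2p\,\mathcal C[F].\tag{10}$$

Now take $\zeta_0=-rw'/w-\frac32$. Differentiating the equation for $\lambda^{3/2}w(\lambda x)$ at $\lambda=1$ gives $w\zeta_0\perp w$ and $L_w(w\zeta_0)=(g-y+2\nu_w)w$. Also $y\zeta_0p=-\frac38[(ryp)'+yp]$. Hence
$$(1-\mathcal A)\zeta_0'=\frac2p\big(\mathcal C[g]+S\big)>0,\qquad\mathcal A\zeta_0'=\frac1{2p}\big(ryp+S\big)>0.$$
Adding these shows that $\zeta_0'>0$. Pairing the first relation with a nonnegative top eigenfunction of $\mathcal A$ then shows that $\|\mathcal A\|<1$. This proves the first claim.

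The second claim follows from (10) and the Neumann series, since $\mathcal C[y]=-S<0$. ∎

By Kwong's theorem [14] and scaling, (8) with $W=0$ and $a=\alpha$ has exactly one solution $Q$. It is strictly decreasing and minimizes the corresponding energy. The proof of Lemma 2.5 applies to $Q$ with $g=0$.

### 2.4. Construction of the branch and uniqueness

**Proposition 2.6.** *For each $a\ge\alpha$ there is exactly one admissible solution $w_a$. Up to a phase, it is the only minimizer of $E_a$ on $\{\|w\|=1\}$.*

*Proof. Local continuation.* By Lemma 2.5 and the implicit function theorem in $H^1_{\rm rad}\times\mathbb R$, an admissible solution lies on a locally unique $C^1$ branch of normalized solutions. They stay positive, because $-\nu_w$ remains the lowest eigenvalue.

Write $\partial_aw=w\zeta$. Then $L_w(w\zeta)=(y/a-\partial_a\nu_w)w$, so $\zeta'<0$ by Lemma 2.5. By Lemma 2.4,
$$\partial_a\langle g\rangle=2\int_0^\infty\zeta'\,\mathcal C[g]<0.$$
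Admissibility is therefore preserved when $a$ increases.

*Compactness.* Put $\beta=\alpha/a$. The function $\tilde w=\beta^{3/2}w(\beta x)$ solves (8) with coupling $\alpha$, multiplier $\beta^2\nu_w$, and potential $W_\beta=\beta^2W(\beta x)$. Note that $|W_\beta|\le\beta/|x|$.

By (9) and Lemma 2.1, $\|\nabla\tilde w\|\le1+0.3067\alpha$. For admissible $w$, (9) and Lemma 2.3 give $\beta^2\nu_w\ge\frac56\beta^2X_a\ge\frac56c\alpha^2$. The radial compact embeddings and the equation now show that the rescaled admissible solutions form a precompact set in $H^1$.

Consequently, every admissible solution continues to all larger $a$, and $\tilde w\to Q$ as $a\to\infty$. The implicit function theorem at $(\beta,\tilde w)=(0,Q)$ shows that any two such branches agree for large $a$. By local uniqueness they agree wherever both are defined. The branch starting from $u$ gives existence.

*Minimality.* Symmetric decreasing rearrangement shows that $E_a$ has a minimizer among radial functions with $\|w\|\le1$, and that it is a global minimizer. The minimum is negative and $E_a(\sqrt nw)/n$ decreases in $n$, so this minimizer has norm one. Since $W$ is strictly increasing, the modulus of every minimizer is radial [16, Theorem 3.4]. Hence every minimizer is a solution, up to a phase.

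Consider
$$\delta(a)=a^{-2}\big(E_a(w_a)-\min E_a\big)\ge0 .$$
This function is continuous. It tends to zero as $a\to\infty$, because both $\beta^2E_a(w_a)$ and $\beta^2\min E_a$ tend to the energy of $Q$. So $\delta$ attains its maximum at some $a_1\ge\alpha$.

Let $v$ be a positive minimizer of $E_{a_1}$. By (9), at $a=a_1$,
$$\frac d{da}\frac{E_a(w_a)}{a^2}=-\frac1{a^3}\int gw_a^2\ge0,\qquad\frac d{da}\frac{E_a(v)}{a^2}=-\frac1{a^3}\int gv^2 .$$
If $v$ were not admissible, $\delta$ would exceed $\delta(a_1)$ just to the right of $a_1$. So $v=w_{a_1}$, and $\delta\equiv0$. Every $a$ is then a maximum point of $\delta$, and the same argument shows that every positive minimizer of $E_a$ equals $w_a$. ∎

*Proof of Theorem 3.* We have $w_\alpha=u$. Since $D\ge0$, uniqueness follows from (6) and Proposition 2.6.

Lemma 2.5 gives positivity of $L$ on radial functions in $u^\perp$. In angular momentum one, the identity $L\partial_iu=-(\partial_iW)u$ says that the radial part of $L$ maps $-u'>0$ to $W'u>0$. Pairing with a positive lowest eigenfunction excludes spectrum in $(-\infty,0]$. Higher angular momenta only increase $L$. The essential spectrum begins at $\nu>0$, so $L$ is positive definite on $u^\perp$.

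The Hessian of $J+\nu\|\cdot\|^2$ is at least $L$ in real directions. In imaginary directions it is $-\frac12\Delta+W-y_u+\nu$. Both are coercive on $u^\perp$, and Weinstein's Lyapunov argument [22] gives orbital stability in $H^1$. ∎

### 2.5. Choice of the chemical potential

The next inequality holds for every density, with no bound on its mass. It will exclude a second occupied orbital of the same spin. Put
$$\varepsilon=\frac{8\,\alpha^{3/2}}{27\sqrt\pi},\qquad\theta=\frac1{1+2\varepsilon},\qquad\mu_0=\frac{(1+2\varepsilon)^2}8 .$$
Let $v_m$ be the kernel of $4\pi(-\Delta+m^2)^{-1}$ on $\Omega$, where $m>0$, or $m\ge0$ if $\Omega=\mathbb R^3$.

**Lemma 2.7.** *For every $0\le\rho\in L^1\cap L^3$, in the sense of forms,*
$$-\tfrac12\Delta+v_m*\rho-\tfrac43\alpha\rho^{1/3}\ \ge\ -\tfrac\theta2\Delta+\frac1{8\theta}-\mu_0-\varepsilon m.\tag{11}$$

*Proof.* Let $\|h\|=1$ and $\Psi=v_m*|h|^2>0$. Maximizing pointwise over $\rho$ gives
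$$\tfrac43\alpha\rho^{1/3}|h|^2-\rho\Psi\le\sqrt{4\pi}\,\varepsilon\,|h|^3\Psi^{-1/2}.$$
The operator $-\Delta+m^2-4\pi|h|^2/\Psi$ annihilates the positive function $\Psi$, so it is nonnegative. Testing it with $h$ gives $4\pi\int|h|^4/\Psi\le\|\nabla h\|^2+m^2$. By the Cauchy–Schwarz inequality,
$$\int\big(\tfrac43\alpha\rho^{1/3}-v_m*\rho\big)|h|^2\le\varepsilon\big(\|\nabla h\|+m\big)\le\frac{1-\theta}2\|\nabla h\|^2+\frac{\varepsilon^2}{2(1-\theta)}+\varepsilon m .$$
Finally, $\frac{\varepsilon^2}{2(1-\theta)}=\mu_0-\frac1{8\theta}$. ∎

The second eigenvalue of $-\frac\theta2\Delta-|x|^{-1}$ is $-1/(8\theta)$. So (11) bounds the second eigenvalue of any one-proton Kohn–Sham operator from below by $-\mu_0$.

From now on let $0.8\le\alpha\le1.1$, and put $\mu_*=0.034+0.2\alpha$. Then
$$\mu_0<\mu_*<\mu_1 .$$
Indeed, $\mu_0$ is convex in $\alpha$, with values below $0.192$ at $\alpha=0.8$ and below $0.241$ at $\alpha=1.1$. The function $\mu_1$ exceeds $0.195$ at $\alpha=0.8$ and has slope larger than $0.27$. Define
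$$\mu=\max\{\mu_*,-E_\alpha(u)\}.$$
By (5) and (9), $\mu_0<\mu<\nu$.

**Proposition 2.8.** *Let $w_\pm\ge0$ in $H^1(\mathbb R^3)$ satisfy $\|w_\pm\|\le1$. Then*
$$\mathcal G(w_+,w_-):=\sum_\sigma\Big(\tfrac12\|\nabla w_\sigma\|^2-U(w_\sigma)-X(w_\sigma)+\mu\|w_\sigma\|^2\Big)+D(w_+^2+w_-^2)\ge e_0+\mu,$$
*with equality only for $(u,0)$ and $(0,u)$.*

*Proof.* Let $\rho=w_+^2+w_-^2$ and $n=\int\rho$. As in (6),
$$\mathcal G-e_0-\mu=\sum_\sigma\big(E_\alpha(w_\sigma)-\|w_\sigma\|^2E_\alpha(u)\big)+D(\rho-u^2)+\big(\mu+E_\alpha(u)\big)(n-1).$$
For $\|f\|=1$ and $0\le t\le1$ we have $E_\alpha(\sqrt tf)=tE_\alpha(f)+(t-t^{4/3})X(f)$. By Proposition 2.6, each term in the sum is nonnegative and vanishes only for $w_\sigma\in\{0,u\}$. This proves the claim if $n\ge1$ or $\mu=-E_\alpha(u)$.

Otherwise $n<1$ and $\mu=\mu_*<\mu_1$. Convexity of the kinetic energy and superadditivity of $t^{4/3}$ give $\mathcal G\ge J(\sqrt\rho)+\mu n$. This exceeds $e_0+\mu$ by Lemma 2.2. ∎

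The Kohn–Sham operators of the polarized atom are
$$h_+=-\tfrac12\Delta+W-y_u,\qquad h_-=-\tfrac12\Delta+W .$$
The spectrum of $h_+$ consists of $-\nu$ and a subset of $[-\mu_0,\infty)$. For $\|f\|=1$ we have $\langle f,h_-f\rangle=E_\alpha(f)+X(f)>-\mu$. Since $h_-$ has essential spectrum $[0,\infty)$, it follows that $\inf\operatorname{spec}h_->-\mu$. Together with Theorem 3, this gives $\eta>0$ and $C$ such that $2\eta\le\min\{\mu,\nu-\mu\}$ and
$$h_+\ge-\mu+2\eta-C|u\rangle\langle u|,\qquad h_-\ge-\mu+2\eta,\qquad h_++\nu-\tfrac23y_u\ge2\eta-C|u\rangle\langle u|.\tag{12}$$

## 3. Localization and spin ordering for large separation

Let $\Gamma\subset\Omega$ be any nonempty finite set whose lift to $\mathbb R^3$ has mutual distances at least $d$. Put $m=d^{-1/2}$ and $D_m(f)=\frac12\int f\,(v_m*f)$. For a real potential $\phi$ with $\|\phi\|_\infty\le d^{-1/4}$, define
$$\mathcal F_\phi(\gamma)=\sum_\sigma\operatorname{Tr}\big(-\tfrac12\Delta-v_m*\delta_\Gamma+\phi+\mu\big)\gamma_\sigma+D_m(\rho)-\alpha\sum_\sigma\int\rho_\sigma^{4/3}.$$
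We minimize over all states, with no constraint on the trace. In this section
$$H_\sigma=-\tfrac12\Delta+v_m*(\rho-\delta_\Gamma)+\phi-y_\sigma,\qquad y_\sigma=\tfrac43\alpha\rho_\sigma^{1/3}.$$

**Proposition 3.1.** *There is $d_1(\alpha)$ such that, for $d\ge d_1$, the functional $\mathcal F_\phi$ has exactly two minimizers, $(P,0)$ and $(0,P)$. For the first, $P=\mathbb 1(H_+<-\mu)$ has rank $N$, and neither $H_+$ nor $H_-$ has spectrum in $(-\mu-\eta,-\mu+\eta)$.*

In the proof $d$ is large, and the constants $C,b>0$ depend only on $\alpha$. The symbol $o(1)$ denotes a quantity that tends to zero as $d\to\infty$, *uniformly in $\Omega$, $\Gamma$, $\phi$ and the minimizer*. On $\mathbb R^3$ we have $v_m=e^{-m|x|}/|x|$, and on a torus $v_m$ is the periodization of this function. The protons at distance at least $d/4$ from a point contribute at most $C/d$ to $v_m*\delta_\Gamma$ there.

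We use the IMS localization formula, the Hoffmann-Ostenhof inequality $\operatorname{Tr}(-\Delta\gamma)\ge\|\nabla\sqrt{\rho_\gamma}\|^2$ [12], and two standard facts about $H=-\frac12\Delta+V$.

* **(S1)** [1, 20] Suppose that $V_-$ is bounded in $L^2_{\rm uloc}$. For $t\le1$, the kernel of $e^{-tH}$ is at most $Ct^{-3/2}e^{-\operatorname{dist}(x,x')^2/(Ct)}$. If $w\ge0$ and $Hw\le0$ in $B(x,r+1)$, then $\sup_{B(x,r)}w\le C_r\int_{B(x,r+1)}w$.
* **(S2)** [6, 20] Suppose that $V$ is bounded in $L^2_{\rm uloc}$ and that the spectrum avoids $(-\mu-\eta,-\mu+\eta)$. Then the kernel of $\mathbb 1(H<-\mu)$ is at most $Ce^{-b\operatorname{dist}(x,x')}$ in modulus.

The constants in (S1) and (S2) depend only on the stated bounds. By Kato's inequality, if the $\psi_k$ are eigenfunctions with eigenvalues at most $\lambda$, then $w=(\sum|\psi_k|^2)^{1/2}$ satisfies $(H-\lambda)w\le0$.

### 3.1. A priori estimates

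A minimizer satisfies $\mathbb 1(H_\sigma<-\mu)\le\gamma_\sigma\le P_\sigma$, where $P_\sigma=\mathbb 1(H_\sigma\le-\mu)$. The projector $P_\sigma$ has finite rank and a bounded density $\varrho_\sigma\ge\rho_\sigma$.

**Lemma 3.2.** *Minimizers exist, and each satisfies:*

* *(a) $\varrho_\sigma(x)\le Ce^{-b\operatorname{dist}(x,\Gamma)}$;*
* *(b) $\|\Delta P_\sigma\|\le C$, and $\sqrt{\rho_\sigma}$ has $C^{0,1/2}$ norm at most $C$;*
* *(c) $\int_{B(R,d/4)}\varrho_\sigma\le1+o(1)$ for each $R\in\Gamma$.*

*Proof.* (a) Since $v_m*\rho\ge0$, (S1) gives
$$\varrho_\sigma(x)\le e^{-tH_\sigma}(x,x)\le Ct^{-3/2}e^{t\|y_\sigma\|_\infty}.$$
Choosing $t=(1+\|y_\sigma\|_\infty)^{-1}$ yields $\|\varrho_\sigma\|_\infty\le C(1+\|\varrho_\sigma\|_\infty^{1/2})$. So $\varrho_\sigma\le C$.

By (11), $H_\sigma+\mu\ge\eta_1:=\frac12(\mu-\mu_0)$ on functions supported at distance at least $8$ from $\Gamma$. Let $\xi$ be a bounded Lipschitz function with such a support. Summing the IMS identity over the eigenfunctions in $\operatorname{Ran}P_\sigma$ gives
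$$\eta_1\int\xi^2\varrho_\sigma\le\tfrac12\int|\nabla\xi|^2\varrho_\sigma .$$
Take $\xi=\chi e^{-b\operatorname{dist}(\cdot,x_0)}$ with $b^2=\eta_1/2$, where the cutoff $\chi$ equals one at distance at least $9$ from $\Gamma$. Then
$$\int\xi^2\varrho_\sigma\le C\sum_{R\in\Gamma}e^{-2b\operatorname{dist}(R,x_0)}\le Ce^{-b\operatorname{dist}(x_0,\Gamma)}.$$
Applying (S1) to $\sqrt{\varrho_\sigma}$ gives (a).

(b) By (a), $v_m*\rho\le C$. The potential of $H_\sigma$ is thus bounded in $L^2_{\rm uloc}$, and $\|\Delta P_\sigma\|\le C$. Hence $\gamma_\sigma^{1/2}$ maps $L^2$ into $H^2\subset C^{0,1/2}$ with norm at most $C$. Now use $\sqrt{\rho_\sigma(x)}=\sup_{\|f\|=1}|\gamma_\sigma^{1/2}f(x)|$.

(c) Let $H^B$ be $H_\sigma$ on $B(R,d/2)$ with Dirichlet conditions. By (11), its second eigenvalue is at least $-\mu_0-o(1)$. Let $\Pi$ project onto the orthogonal complement of its ground state. Let $\chi$ be a smooth cutoff equal to one on $B(R,d/4)$ and supported in $B(R,d/3)$.

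If $H_\sigma\psi=\lambda\psi$ with $\lambda\le-\mu$, then
$$(H^B-\lambda)\chi\psi=-\nabla\cdot(\psi\nabla\chi)+\tfrac12\psi\Delta\chi .$$
On $\operatorname{Ran}\Pi$ we have $H^B-\lambda\ge C^{-1}(1-\Delta)$ as forms. Therefore $\|\Pi\chi\psi\|\le C\|\psi\|_{L^2(\operatorname{supp}\nabla\chi)}$. Summing over $\psi$ and using (a) gives $\operatorname{Tr}\Pi\chi P_\sigma\chi=o(1)$. The remaining rank-one part of the trace is at most one.

*Existence.* On a torus, or on a ball with Dirichlet conditions, the Lieb–Thirring inequality makes $\mathcal F_\phi$ coercive and the direct method applies. On $\mathbb R^3$, the minimizers on growing balls form a minimizing sequence. The proof of (a) applies to them, so their densities are tight and their kinetic energies are bounded. A subsequence converges to a minimizer. ∎

By (a), the part of $\rho$ outside $B(R,d/5)$ contributes $o(1)$ to $v_m*\rho$ on $B(R,d/2)$. Outside all the balls $B(R,d/2)$, we have $v_m*\rho=o(1)$.

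### 3.2. Formation of local moments

Let $u_R$ be $u(\cdot-R)$, smoothly cut off to $B(R,d/5)$ and normalized. The cutoff changes $u$ by $o(1)$ in $H^2$.

**Lemma 3.3.** *For each minimizer there is a partition $\Gamma=\Gamma_+\cup\Gamma_-$ with the following properties. Put $\Pi_\sigma=\sum_{R\in\Gamma_\sigma}|u_R\rangle\langle u_R|$. Then $\gamma_\sigma=P_\sigma$, and*
$$\Big\|\rho_\sigma-\sum_{R\in\Gamma_\sigma}u_R^2\Big\|_\infty+\|P_\sigma-\Pi_\sigma\|+\|(H_\sigma+\nu)P_\sigma\|=o(1).\tag{13}$$
*The spectrum of $H_\sigma$ avoids $(-\mu-\eta,-\mu+\eta)$, and*
$$H_\sigma+\nu-\tfrac23y_\sigma\ge\eta\quad\text{on }(\operatorname{Ran}P_\sigma)^\perp.\tag{14}$$

*Proof.* Fix $R\in\Gamma$. Choose $\chi^2+\tilde\chi^2=1$, with $\chi=1$ on $B(R,d/5)$, $\chi=0$ outside $B(R,d/4)$, and gradients at most $C/d$. Put $\tilde\gamma_\sigma=\tilde\chi\gamma_\sigma\tilde\chi$ and $w_\sigma=(\chi\sqrt{\rho_\sigma})(\cdot+R)$.

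By Lemma 3.2(a), the IMS and exchange errors in the transition region are $o(1)$. So is the interaction between the inside and the outside. Replacing $v_m$ by $|x|^{-1}$ inside the ball and dropping $\phi$ also costs $o(1)$. With the Hoffmann-Ostenhof inequality we obtain
$$\mathcal F_\phi(\gamma)\ge\mathcal F_\phi(\tilde\gamma)+\mathcal G(w_+,w_-)-o(1),$$
$$\mathcal F_\phi\big(\tilde\gamma_++|u_R\rangle\langle u_R|,\ \tilde\gamma_-\big)=\mathcal F_\phi(\tilde\gamma)+e_0+\mu+o(1).$$
The pair in the second line is a state, because the two terms in its first entry have disjoint supports. By minimality, $\mathcal G(w_+,w_-)\le e_0+\mu+o(1)$.

Consider any sequence of such situations with $d\to\infty$. The $w_\sigma$ are bounded in $H^1$, equicontinuous, and uniformly exponentially decaying. A subsequence therefore converges uniformly and in $L^2$. The limits have norm at most one by Lemma 3.2(c). By lower semicontinuity and Proposition 2.8, the limit is $(u,0)$ or $(0,u)$. This defines $\Gamma_\pm$ and proves the estimate on $\rho_\sigma$.

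Consequently, up to a potential that is $o(1)$ in the supremum norm, $H_\sigma$ equals:

* the translate of $h_+$ on $B(R,d/2)$, if $R\in\Gamma_\sigma$;
* the translate of $h_-$ on $B(R,d/2)$, if $R\notin\Gamma_\sigma$;
* $-\frac12\Delta$ outside these balls.

The functions $(H_\sigma+\nu)u_R$ with $R\in\Gamma_\sigma$ have disjoint supports and norms $o(1)$. So $\|(H_\sigma+\nu)\Pi_\sigma\|=o(1)$. The IMS formula and (12) give
$$H_\sigma\ge-\mu+2\eta-o(1)-C\Pi_\sigma,\qquad H_\sigma+\nu-\tfrac23y_\sigma\ge2\eta-o(1)-C\Pi_\sigma .$$
Thus $H_\sigma$ is within $o(1)$ in norm of a block diagonal operator. Its blocks are $-\nu$ on $\operatorname{Ran}\Pi_\sigma$ and an operator bounded below by $-\mu+2\eta-o(1)$ on the complement. This proves the gap, (13), and $\gamma_\sigma=P_\sigma$. The second inequality above then gives (14). ∎

### 3.3. Alignment of the moments

**Lemma 3.4.** *For large $d$, one of the sets $\Gamma_\pm$ is empty.*

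*Proof.* Suppose not. Each $\operatorname{Ran}P_\sigma$ then contains the positive ground state of $H_\sigma$, so $\rho_\pm>0$. Put
$$I_q=\int\max(\rho_+,\rho_-)^q\min(\rho_+,\rho_-)>0 .$$
We will show that aligning all spins gains a multiple of $I_{1/3}$, that it costs at most a multiple of $I_{2/3}$, and that $I_{2/3}=o(1)I_{1/3}$.

*Step 1: overlaps.* Combine $|P_\sigma(x,x')|^2\le\rho_\sigma(x)\rho_\sigma(x')$ with (S2). This gives
$$|P_\sigma(x,x')|\le C\rho_\sigma(x)^{1/3}e^{-b\operatorname{dist}(x,x')/3}.$$
By Schur's test, $\|\rho_\sigma^{-1/3}P_\sigma\|\le C$. Let $f$ be a bounded function and $A=\{\rho_+\ge\rho_-\}$. Then
$$\|P_-f\mathbb 1_AP_+\|_{\rm HS}^2\le C\|P_-f\mathbb 1_A\rho_+^{1/3}\|_{\rm HS}^2=C\int_A|f|^2\rho_+^{2/3}\rho_- .$$
On the complement of $A$ we exchange the roles of the spins. Hence
$$\|P_-fP_+\|_{\rm HS}^2\le C\|f\|_\infty^2I_{2/3}.\tag{15}$$

*Step 2: the aligned state.* Let $G=P_++P_-$, and let $P$ be the projector onto its range. Since $\Pi_+\Pi_-=0$, (13) gives $\|P_+P_-\|=o(1)$. Therefore $G=1+o(1)$ on $\operatorname{Ran}P$, and $P\le2G$.

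Put $\Theta=G^2-G=P_+P_-+P_-P_+$. Then
$$G(G-P)=\Theta,\qquad P-G=-\Theta+(G-P)^2 .$$
In particular, $\|G-P\|_{\rm HS}^2\le CI_{2/3}$ by (15).

The pair $(G,0)$ need not be a state, but the formula for $\mathcal F_\phi$ still makes sense on it. For $s\ge t\ge0$ we have $(s+t)^{4/3}-s^{4/3}-t^{4/3}\ge\frac13s^{1/3}t$. Hence
$$\mathcal F_\phi(G,0)\le\mathcal F_\phi(P_+,P_-)-\tfrac\alpha3I_{1/3}.\tag{16}$$

Let $y=\frac43\alpha\rho^{1/3}$ and $H=H_\sigma+y_\sigma-y$, which does not depend on $\sigma$. Concavity of the exchange term gives
$$\mathcal F_\phi(P,0)-\mathcal F_\phi(G,0)\le\operatorname{Tr}(H+\mu)(P-G)+D_m(\rho_P-\rho).\tag{17}$$
Since $\|HP\|\le C$, the term $(G-P)^2$ contributes at most $CI_{2/3}$ to the trace. For the term $\Theta$, write
$$\operatorname{Tr}(H+\mu)P_+P_-=\operatorname{Tr}\big[P_-(H+\mu)P_+\cdot P_+P_-\big],$$
$$P_-(H+\mu)P_+=P_-P_+(H_++\mu)P_+-P_-(y-y_+)P_+ .$$
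By (15), this contribution is also at most $CI_{2/3}$.

For the last term in (17), let $\varphi=v_m*(\rho_P-\rho)$. On each ball $B(R,d/2)$, use $\|\rho\|_{L^{3/2}}\le C$ and the Sobolev inequality. Outside these balls, use $\rho\le m^2$. This gives
$$\int\varphi^2\rho\le C\int\big(|\nabla\varphi|^2+m^2\varphi^2\big)=8\pi C\,D_m(\rho_P-\rho).$$
On the other hand,
$$2D_m(\rho_P-\rho)=\operatorname{Tr}\varphi P(P-G)\le\Big(2\int\varphi^2\rho\Big)^{1/2}\|P-G\|_{\rm HS}.$$
Thus $D_m(\rho_P-\rho)\le CI_{2/3}$. As $(P,0)$ is a state, (16), (17) and minimality give
$$I_{1/3}\le CI_{2/3}.\tag{18}$$

*Step 3: $I_{2/3}=o(1)I_{1/3}$.* Fix $\delta>0$. By Lemma 3.2(a), there is $r_0$ such that $\rho^{1/3}\le\delta$ outside the balls $B(R,r_0)$. That region contributes at most $\delta I_{1/3}$ to $I_{2/3}$.

Now take $R\in\Gamma_+$ as the origin, and put $w=\sqrt{\rho_-}$. By (13) and Kato's inequality, $(H_-+\nu-o(1))w\le0$. On $B(0,d/2)$ this reads
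$$(h_++\nu+y_u)w\le o(1)\,w .$$
Let $r_1>r_0+2$, and write $B_r=B(0,r)$. Test the inequality with $\chi u$, where $\chi$ is a smooth cutoff equal to one on $B_{r_1-1}$ and supported in $B_{r_1}$. We have $(h_++\nu)u=0$, and $|\nabla u|\le Cu$ for $|x|\ge1$ by Lemma 2.3. Therefore
$$\int\chi y_uuw\le C\int_{B_{r_1}\setminus B_{r_1-1}}uw+o(1)\int_{B_{r_1}}uw\le\big(\omega(r_1)+o(1)\big)\Big(\int_{B_{r_1}}u^{2/3}w^2\Big)^{1/2}.$$
Here $\omega(r_1)=C\big(\int_{|x|>r_1-1}u^{4/3}\big)^{1/2}$, which tends to zero as $r_1\to\infty$.

By (S1), the left side is at least $c(r_0)\sup_{B_{r_0}}w$, with $c(r_0)>0$. Choose $r_1$ large, and then $d$ large. By (13) we then have $\rho_+\ge u^2/2\ge\rho_-$ on $B_{r_1}$, and so
$$\int_{B_{r_0}}\rho_+^{2/3}\rho_-\le\delta\int_{B_{r_1}}\rho_+^{1/3}\rho_- .$$
The same argument applies at points of $\Gamma_-$. The balls $B(R,r_1)$ are disjoint, so summation gives $I_{2/3}\le2\delta I_{1/3}$. For small $\delta$ this contradicts (18). ∎

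### 3.4. Uniqueness of the polarized minimizer

*Proof of Proposition 3.1.* By Lemmas 3.3 and 3.4, it remains to show that two minimizers $(P,0)$ and $(P',0)$ coincide. Denote their densities by $\rho$ and $\rho'$. Let $H=H_+$ and $y=y_+$ be the objects attached to $P$. By (13), both projectors have rank $N$, and $\|P-P'\|+\|\rho-\rho'\|_\infty=o(1)$.

The singular value decomposition gives orthonormal bases $(\varphi_k)$ of $\operatorname{Ran}P$ and $(\psi_k)$ of $\operatorname{Ran}P'$ such that
$$\psi_k=(1-\|f_k\|^2)^{1/2}\varphi_k+f_k,\qquad f_k\perp\operatorname{Ran}P,\qquad\|f_k\|=o(1).$$
The traces of $P$ and $P'$ agree, so we may replace $\mu$ by $\nu$ in the linear term. By (13),
$$\operatorname{Tr}(H+\mu)(P'-P)=\sum_k\Big(\langle f_k,(H+\nu)f_k\rangle+o(1)\|f_k\|^2\Big).$$
Taylor's formula for $s\mapsto\alpha s^{8/3}-ys^2$ at its critical point $s=\sqrt\rho$ gives
$$\alpha\rho'^{\,4/3}-\alpha\rho^{4/3}-y(\rho'-\rho)\le\big(\tfrac23y+o(1)\big)\big(\sqrt{\rho'}-\sqrt\rho\big)^2\le\big(\tfrac23y+o(1)\big)\sum_k|\psi_k-\varphi_k|^2 .$$
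Moreover, $\|\psi_k-\varphi_k-f_k\|\le\|f_k\|^2$. Using $D_m\ge0$ and (14), we obtain
$$0=\mathcal F_\phi(P',0)-\mathcal F_\phi(P,0)\ge\big(\eta-o(1)\big)\sum_k\|f_k\|^2 .$$
Hence all $f_k$ vanish, and $P'=P$. ∎

## 4. The Coulomb problem: proof of Theorems 1 and 2

In Theorem 1 we may assume that the minimal distance in $\Gamma_0$ is one. Let $K$ be the number of its points per cell of $\Lambda$. In Theorem 2, let $d$ be a lower bound for the mutual distances and put $K=N$. In both cases take $d\ge d_1$ and $m=d^{-1/2}$.

The long range part of the Coulomb kernel is
$$v_l=\frac{1-e^{-m|x|}}{|x|}\ \text{ on }\mathbb R^3,\qquad v_l=\frac1{|\Omega|}\sum_{k\ne0}\frac{4\pi m^2e^{ik\cdot x}}{|k|^2(|k|^2+m^2)}\ \text{ on a torus},$$
where $k$ runs over the dual lattice of the torus. The function $v_l$ is bounded and continuous, and $D_l(f)=\frac12\int f\,(v_l*f)\ge0$. The difference $v_c-v_m-v_l$ is constant. On states with total trace $N$, therefore,
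$$\mathcal E(\gamma)=\mathcal F_0(\gamma)+D_l(\rho-\delta_\Gamma)+\mathrm{const}.\tag{19}$$

Let $\mathcal B$ be the set of real continuous $\phi$ with $\|\phi\|_\infty\le d^{-1/4}$ that are $d\Lambda$-periodic (for crystals) or vanish at infinity (for molecules). For $\phi\in\mathcal B$, let $P_\phi$ be the projector of Proposition 3.1, with density $\rho_\phi$. Define
$$\mathcal T\phi=v_l*(\rho_\phi-\delta_\Gamma).$$

For molecules, $0\le v_l\le m$ gives $\|\mathcal T\phi\|_\infty\le2Km$.

For crystals, uniqueness implies that $P_\phi$ commutes with the translations by $d\Lambda$. So $\rho_\phi-\delta_\Gamma$ is $d\Lambda$-periodic, with total variation $2K$ per cell. Only the dual lattice $\Lambda^*/d$ contributes to its Fourier series, and
$$\|\mathcal T\phi\|_\infty\le C_\Lambda K\sum_{q\in\Lambda^*\setminus\{0\}}\frac{m^2d}{|q|^2(|q|^2+m^2d^2)}\le C_\Lambda'Km .$$
This bound does not involve $\Lambda'$. Since $m=d^{-1/2}$, the map $\mathcal T$ sends $\mathcal B$ into itself for all $d\ge d_0$, where $d_0$ has the dependence stated in the theorems.

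By Lemma 3.2, the densities $\rho_\phi$ form a precompact subset of $L^1(\Omega)$. Hence $\mathcal T\mathcal B$ is precompact. If $\phi_j\to\phi$ in $\mathcal B$, then the $(P_{\phi_j},0)$ form a minimizing sequence for $\mathcal F_\phi$. Their $N$ orbitals are bounded in $H^2$ and decay uniformly, so every subsequence has a further subsequence converging to a minimizer. Uniqueness gives $\rho_{\phi_j}\to\rho_\phi$ in $L^1$. Thus $\mathcal T$ is continuous, and Schauder's theorem provides $\phi\in\mathcal B$ with $\mathcal T\phi=\phi$.

Put $P=P_\phi$ for this fixed point, and expand $D_l$ around $\rho_\phi$ in (19). For every state with total trace $N$,
$$\mathcal E(\gamma)-\mathcal E(P,0)=\mathcal F_\phi(\gamma)-\mathcal F_\phi(P,0)+D_l(\rho-\rho_\phi).$$
By Proposition 3.1, the right side is nonnegative and vanishes exactly for $\gamma=(P,0)$ and $\gamma=(0,P)$. At the fixed point, the operators $H_\sigma$ of Section 3 coincide with those in (2), which gives the gap. Periodicity was shown above. This proves Theorems 1 and 2. ∎

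## 5. Discussion and future works

The ferromagnetism found here is an artifact of the local approximation. It arises because the exponent $4/3$ is smaller than $2$, so that local exchange between overlapping tails outweighs the cost of orthogonality. It is consistent with the results of [13], where one electron of each spin is imposed. It shows, however, that at large separation the antiferromagnetic states seen in such calculations are not the ground states of the functional.

Several questions remain. Our threshold $d_0$ is not explicit, since Lemma 3.3 uses compactness. It would be interesting to prove antiferromagnetic order at intermediate spacings and to locate the transition. The endpoints $0.8$ and $1.1$ come from the conditions $\mu_0<\mu_1$ and (5), and we have no reason to think them sharp. Finally, we have treated collinear spins and no correlation energy. An extension to noncollinear spins, or to a functional with correlation, would first require the corresponding version of the atomic analysis in Section 2.
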